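\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\reals}{\mathbb{R}}

\title{Approximate Bregman near neighbors in linear space:\\ Beyond $\mu$-defectiveness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Known bounds for \emph{approximate nearest-neighbor} (ANN) search under Bregman divergences grow polynomially with a structural parameter $\mu$, which is infinite for the Kullback--Leibler divergence on its natural domain. Abdullah, Moeller and Venkatasubramanian asked whether this dependence can be removed. We show that it can, for \emph{every} decomposable Bregman divergence in fixed dimension $d$. With no restriction on the domain, $(1+\eps)$-ANN queries can be answered in $O(n)$ space and $\eps^{-d/2}\log^{O(d)}(n/\eps)$ time. When $\mu$ is finite, the query time is also at most $O(\log n)+\eps^{-d/2}(\log\frac1\eps+\log\log\mu)^{O(d)}$. In both bounds the factor $\eps^{-d/2}$ can be moved from time to space.

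Two reductions indicate the limits of this result. First, the problem contains dominance range searching on about $\log\mu$ points, which accounts for the power of $\log\log\mu$. Second, for the non-decomposable log-det divergence, ANN search with any constant approximation factor is as hard as Hopcroft's problem.
\end{abstract}

\section{Introduction}

In nearest-neighbor search we store $n$ points so that the one closest to a query can be found quickly. For histograms, spectra and other statistical data, closeness is often measured by a \emph{Bregman divergence}, such as the Kullback--Leibler divergence or the Itakura--Saito distance. These measures are asymmetric and violate the triangle inequality, so the usual analysis of approximate search does not apply.

Abdullah, Moeller and Venkatasubramanian~\cite{AMV} gave the first ANN structures with provable guarantees in this setting. They treat \emph{decomposable} divergences, which are sums of one-dimensional ones, on domains where the square root of the divergence obeys a relaxed triangle inequality called $\mu$-defectiveness. Their query times contain a factor $\mu^{O(d)}$, and they left open whether bounds independent of $\mu$ exist. The later structure of Abdelkader, Arya, da Fonseca and Mount~\cite{AAFM} has a factor $\tau^d$ in its space bound, for a related parameter $\tau$. Both parameters blow up as the domain approaches a singularity of the divergence.

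In this paper we remove the dependence. Our bound is stated in terms of the \emph{asymmetry}, the supremum of $D(x,y)/D(y,x)$. The asymmetry is at most polynomial in each of the earlier parameters (Corollary~\ref{compare}), and we allow it to be infinite.

\begin{theorem}\label{main}
Fix $d$. Let $D$ be a decomposable Bregman divergence in $\reals^d$ of asymmetry at most $\kappa\in[4,\infty]$, and let $P$ be a set of $n$ points of its domain. Let $0<\eps\le1$ and $1\le m\le\eps^{-d/2}$, and put
\[
h=\log(2/\eps)+\min\{\log n,\ \log\log\kappa\}.
\]
There is a data structure of size $O(nm)$ that answers $(1+\eps)$-ANN queries, left-sided or right-sided, in worst-case time
\[
O\Bigl(\log n+\frac{h^{O(d)}}{m\,\eps^{d/2}}\Bigr).
\]
For any fixed $\alpha>0$ it can be built in expected time $O(nm\eps^{-\alpha}+n\log^{O(d)}(2n/\eps))$. The same holds for the symmetrized divergence with $\eps^{d}$ in place of $\eps^{d/2}$. The hidden constants do not depend on $D$ or its domain.
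\end{theorem}

For fixed $\eps$, this gives linear space and polylogarithmic query time for every decomposable divergence. The query time is $O(\log n)$ as long as $\log\log\kappa\le(\log n)^{c}$, for some $c=c(d)>0$. This includes the Kullback--Leibler and Itakura--Saito divergences on all positive rational inputs with polylogarithmically many bits. Table~\ref{tab} compares the bounds and lists two further variants.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c}
 & Space & Query time\\ \hline
\cite{AMV}, first structure & $n\log^{d-1}n$ & $\mu^{O(d)}\eps^{-2d}\log^{3d}n$\\
\cite{AMV}, second structure & $n$ & $(\mu c_0)^{O(d)}(\log n+\eps^{-d})$\\
\cite{AAFM} & $\tau^d n\,\eps^{-d/2}\log(1/\eps)$ & $\log(n\tau/\eps)$\\ \hline
Theorem~\ref{main}, $m=1$ & $n$ & $\log n+\eps^{-d/2}h^{O(d)}$\\
Theorem~\ref{main}, $m=\eps^{-d/2}$ & $n\,\eps^{-d/2}$ & $\log n+h^{O(d)}$\\
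Theorem~\ref{polylog}(b) & $n\log^{d-1}n$ & $\log^{d+1}n+\eps^{-d/2}\log^{d-1}n$\\
Theorem~\ref{logtime} & $n^{1+\alpha}\eps^{-d/2}$ & $\log n+\log^2(1/\eps)$
\end{tabular}
\caption{Bounds for one-sided queries, up to constant factors. Here $c_0^2$ is the largest ratio of two second derivatives along an axis. The last four rows need no assumption on the domain.}
\label{tab}
\end{table}

For fixed $\eps$ we can therefore have any two of linear space, $O(\log n)$ query time, and independence of $\kappa$. We do not obtain all three. Doing so would give linear space and logarithmic time for dominance emptiness queries in every fixed dimension (Theorem~\ref{dominance}). We also show that Theorem~\ref{main} does not extend to all Bregman divergences unless Hopcroft's problem can be solved in near-linear time (Theorem~\ref{hopcroft}).

\subsection{Overview of Techniques}

\paragraph{Boxes and lifting.}
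The largest of the $d$ terms of a decomposable divergence is within a factor $d$ of their sum, and its sublevel sets are boxes. Orthogonal range searching thus finds a box that contains the nearest neighbor and only contains $d^2$-approximate ones. The divergence to the query is an affine function of a lifted copy of the data, and on this box its range is small. An approximate extreme point of the lifted set is then a $(1+\eps)$-ANN. Approximate extreme-point structures are affine invariant, so the shape of the box never enters the bounds.

\paragraph{The smaller of the two directions.}
To replace $\log n$ by $\log\log\kappa$, we measure an interval by the \emph{smaller} of the two divergences between its endpoints. This length obeys the reverse triangle inequality of~\cite{AMV}, and it bounds the deviation of the generating function from its chord. From it we build $2^d$ search trees with packing constants independent of $\kappa$. Each node has a coreset whose size is polynomial in $\log\kappa$ and $1/\eps$.

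\paragraph{Reducing to small instances.}
We merge the coresets into subproblems of comparable size and of total size $O(n)$. One point location gives a $\kappa^{O(1)}$-approximation, which leaves $O(\log\kappa)$ relevant nodes. A binary search among them makes $O(\log\log\kappa)$ calls to the first structure, each on a small subproblem.

\section{Related Work}

Exact Bregman Voronoi diagrams were studied by Boissonnat, Nielsen and Nock~\cite{BNN}. Practical search structures include the ball trees of Cayton~\cite{Cay} and the k-d trees of Pham and Wagner~\cite{PW}. The closest worst-case results are~\cite{AMV} and~\cite{AAFM}. The latter also covers non-decomposable divergences with bounded $\tau$, and its query time depends on $\eps$ only through $\log(1/\eps)$, where ours has a power of this quantity. Up to such powers, our trade-off in $\eps$ is the one that Arya, da Fonseca and Mount~\cite{AFMa} obtain in Euclidean space.

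Abdullah and Venkatasubramanian~\cite{AV} showed that asymmetry is costly when $d\gg\log n$. They also reduced partial match to Bregman search, using one bit per coordinate. Our first reduction is in the same spirit, with about $\log\kappa$ values per coordinate. The second uses the squared inner product, as Erickson~\cite{Eri} did for halfspace emptiness.

We borrow several tools. Range searching was applied to $\ell_\infty$ proximity problems by Gabow, Bentley and Tarjan~\cite{GBT}. Storing kernels~\cite{AHV} in a range tree is a known method for range-aggregate queries~\cite{NS}. Aronov, Cardinal, Dallant and Iacono~\cite{ACDI} introduced function inversion~\cite{Hel,FN} as a way to save space in range searching, and we use their idea in Lemma~\ref{implicit}. Our trees resemble fair-split trees~\cite{CK}, and using several of them plays the role of shifting a quadtree~\cite{Chan}. The coloring rule in Lemma~\ref{weights} is the two-color case of an algorithm of Asinowski et al.~\cite{Asi}.

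\section{Definitions}

Let $M=M_1\times\dots\times M_d$ be a product of intervals, bounded or not. Let $\phi(x)=\sum_i\phi_i(x_i)$, where $\phi_i$ is strictly convex and differentiable on $M_i$. The associated \emph{decomposable Bregman divergence} is
\[
D(x,y)=\phi(x)-\phi(y)-\langle\nabla\phi(y),x-y\rangle=\sum_i D_i(x_i,y_i).
\]
The Mahalanobis distance takes this form after a linear change of coordinates.

For a data point $p$ and a query $q\in M$, let $F(p,q)=\sum_iF_i(p_i,q_i)$ denote one of $D(p,q)$, $D(q,p)$ and $\frac12(D(p,q)+D(q,p))$. These are the \emph{right-sided}, \emph{left-sided} and \emph{symmetrized} problems. Put $k=d$ in the first two cases and $k=2d$ in the third. We write $p^*$ for a nearest neighbor of $q$ in $P$ and $r^*=F(p^*,q)$. A \emph{$c$-ANN} is a point $p\in P$ with $F(p,q)\le cr^*$.

\begin{defn}
The \emph{asymmetry} of $D$ is $\max_i\sup_{a\ne b}D_i(a,b)/D_i(b,a)$, and $\kappa\ge4$ denotes an upper bound on it. The \emph{length} of the interval with endpoints $a,b\in M_i$ is
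\[
\delta_i(a,b)=\min\{D_i(a,b),D_i(b,a)\}.
\]
\end{defn}

Thus $\delta_i\le F_i$, and $F_i\le\kappa\delta_i$ if $\kappa$ is finite. We drop the index $i$ when working on one axis. We will use the duality $D_\phi(y,x)=D_{\phi^*}(\phi'(x),\phi'(y))$, where $\phi^*$ is the convex conjugate. It exchanges the two sides and preserves lengths and asymmetry.

\paragraph{Computation model.}
We use the real RAM with $O(\log n)$-bit integer words. The functions $\phi_i,\phi_i'$ are evaluated at unit cost, and only at coordinates of data and query points. The values $\eps,m,\kappa$ are given at preprocessing time. Logarithms are to base $2$, and $n\ge2$.

\section{Properties of Bregman Divergences}

Part (a) of the first lemma is essentially the reverse triangle inequality of~\cite{AMV}.

\begin{lemma}\label{basic}
The following hold in one dimension.
\begin{enumerate}
\item[(a)] If $y$ lies between $x$ and $z$, then $D(x,y)+D(y,z)\le D(x,z)$ and $\delta(x,y)+\delta(y,z)\le\delta(x,z)$. In particular, length is monotone under inclusion, and $F(x,y)$ grows as $x$ moves away from $y$.
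\item[(b)] Let $f=D(\cdot,y)$, and let $\bar f$ be the affine function that agrees with $f$ at $a$ and $b$. Then $f\le\bar f\le f+\delta(a,b)$ on $[a,b]$.
\item[(c)] If $\kappa$ is finite, then $\delta(x,z)\le3\kappa\,(\delta(x,y)+\delta(y,z))$ for all $x,y,z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Expanding the definition gives
\begin{align*}
D(x,z)&=D(x,y)+D(y,z)+X, & X&=(x-y)(\phi'(y)-\phi'(z)),\\
D(z,x)&=D(z,y)+D(y,x)+Y, & Y&=(z-y)(\phi'(y)-\phi'(x)).
\end{align*}
If $y$ lies between $x$ and $z$, then $X,Y\ge0$. This proves (a).

For (b), convexity gives $f\le\bar f$. Changing $y$ adds an affine function to $f$, so $\bar f-f$ does not depend on $y$. Taking $y=a$ shows $\bar f-f\le\bar f\le D(b,a)$ on $[a,b]$. Taking $y=b$ shows $\bar f-f\le D(a,b)$.

For (c), by monotonicity we may assume that $y$ lies between $x$ and $z$. Write
\[
S(a,b)=D(a,b)+D(b,a)=(a-b)(\phi'(a)-\phi'(b))\le2\kappa\,\delta(a,b).
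\]
Then $XY=S(x,y)S(y,z)$, so $\min\{X,Y\}\le\frac12(S(x,y)+S(y,z))$. Hence $\delta(x,z)\le\frac32(S(x,y)+S(y,z))$.
\end{proof}

Where the asymmetry is large, the divergence is close to a product.

\begin{lemma}\label{normal}
In one dimension, suppose $D(b,a)\ge tD(a,b)$ for some $a\ne b$ and $t\ge1$. After an affine change of variable, scaling $\phi$, and adding an affine function to $\phi$, we have $a=\phi'(a)=0$, $b=\phi'(b)=1$, and
\[
\bigl|D(x,y)-x\,(1-\phi'(y))\bigr|\le1/t\qquad\text{for all }x,y\in[0,1].
\]
\end{lemma}
\begin{proof}
The normalization multiplies $D$ by a constant and gives $D(0,1)+D(1,0)=1$. So $D(0,1)\le1/t$. Let $G(x)=\int_0^x(1-\phi'(s))\,ds$, which lies between $0$ and $G(1)=D(0,1)$. Then
\[
D(x,y)-x(1-\phi'(y))=\bigl[G(y)-y(1-\phi'(y))\bigr]-G(x).
\]
Since $1-\phi'$ is nonnegative and decreasing, the bracket lies in $[0,G(y)]$.
\end{proof}

\begin{corollary}\label{compare}
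The asymmetry is at most $c_0^2$. It is at most $\mu^2$ if $\sqrt D$ is $\mu$-defective, at most $(1+\mu)^4$ if the square root of the symmetrized divergence is $\mu$-defective, and at most $\tau$ if $D$ is $\tau$-admissible in the sense of~\cite{AAFM}.
\end{corollary}
\begin{proof}
It suffices to work on one axis. The first claim follows from $D(a,b)=\frac12\phi''(\xi)(a-b)^2$. Right-sided defectiveness says $|\sqrt{D(a,q)}-\sqrt{D(b,q)}|\le\mu\sqrt{D(b,a)}$, and we put $q=b$. The left-sided case is the same.

For the third claim, normalize as in Lemma~\ref{normal} and take $x=y=t^{-1/2}$. Then $1-\phi'(x)\le t^{-1/2}$, so $S(0,x)$ and $S(x,1)$ are at most $t^{-1/2}$. Defectiveness gives $1=\sqrt{S(0,1)}\le\sqrt{S(0,x)}+\mu\sqrt{S(x,1)}\le(1+\mu)t^{-1/4}$.

Finally, $\tau$-admissibility includes the condition $|\phi'(a)-\phi'(b)|\,|a-b|\le\tau D(a,b)$, whose left side is $S(a,b)$.
\end{proof}

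We need one result on convex approximation, from~\cite{AFMb}, as stated in~\cite[Lemma 5]{AFMc}. For $Q\subset\reals^{k+1}$, $0<\eta\le\frac12$ and fixed $\alpha>0$, there is a structure of size $O(\eta^{-k/2})$, built in time $O(|Q|\log\frac1\eta+\eta^{-k/2-\alpha})$, with the following property. Given a direction, it returns in time $O(\log^2\frac1\eta)$ two points of $Q$ whose width in that direction is at least $1-\eta$ times the width of $Q$. If $Q$ is not full-dimensional, we apply this in its affine hull.

\begin{lemma}[Extreme-point structure]\label{extreme}
Within the same bounds, a set $Q\subseteq P$ can be stored so that a query $q$ returns $p\in Q$ with
\[
F(p,q)\le\min_{p'\in Q}F(p',q)+\eta\max_{p'\in Q}F(p',q).
\]
\end{lemma}
\begin{proof}
In the three cases, lift $p$ respectively to
\[
(p,\phi(p)),\qquad(\nabla\phi(p),\langle p,\nabla\phi(p)\rangle-\phi(p)),\qquad(p,\nabla\phi(p),\langle p,\nabla\phi(p)\rangle).
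\]
For fixed $q$, the value $F(p,q)$ is a nonconstant affine function of the lifted point in $\reals^{k+1}$. Query in the direction of its gradient. The two values obtained differ by at least $(1-\eta)(\max-\min)$, so the smaller is at most $\min+\eta(\max-\min)$.
\end{proof}

\section{Packing and Covering Bounds}\label{covering}

The results of this section are used only in Section~\ref{log}. Fix an axis, and call the distinct coordinates of $P$ on it \emph{values}. A \emph{gap} is the interval between two consecutive values. All intervals in this section have values as endpoints.

\subsection{Two weightings of the gaps}

Cutting the axis at all gaps of weight more than $R$ produces cells at scale $R$. We want these cells to be small, and we want short intervals to remain uncut. Two weightings suffice, whatever the asymmetry.

\begin{lemma}\label{weights}
In $O(n\log n)$ time we can compute positive weights $w^0,w^1$ on the gaps with these properties.
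\begin{enumerate}
\item[(a)] For every interval $I$ there is $\sigma\in\{0,1\}$ such that $w^\sigma(g)\le\delta(I)$ for all gaps $g\subseteq I$.
\item[(b)] If $w^\sigma(g)\le R$ for all gaps $g\subseteq I$, then $I$ is a union of at most $11$ intervals of length at most $R$. Moreover, at most $33$ gaps $g\subseteq I$ have $w^\sigma(g)>R/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The \emph{span} of two gaps is the length of the smallest interval containing both. We order the gaps farthest-first~\cite{Gon}. The gap $g_1$ is arbitrary, and $\rho(g_1)=\infty$. For $j>1$, the gap $g_j$ is a remaining gap that maximizes the minimum span with $g_1,\dots,g_{j-1}$, and $\rho(g_j)$ is this maximum. The sequence $\rho(g_j)$ is nonincreasing, and $\delta(g)\le\rho(g)$. The prefix $N(R)=\{g:\rho(g)>R\}$ is a net in the following sense. Any two of its gaps have span more than $R$, and every other gap has span at most $R$ with one of them.

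Insert $g_1,g_2,\dots$, initially uncolored, into a list sorted by position. For each color $\sigma\in\{0,1\}$ we maintain that no two adjacent members have color $\sigma$, and that among any four consecutive members one has color $\sigma$. Inserting $g_j$ can violate this only by creating a maximal run of exactly four members without color $\sigma$. The middle two are adjacent, so they do not both have color $1-\sigma$. Hence one of them, $g$, is uncolored. Give it color $\sigma$ and set $\theta(g)=\rho(g_j)$. This restores the invariant for $\sigma$ and does not affect the other color. At the end, define
\[
w^\sigma(g)=\begin{cases}\max\{\delta(g),\theta(g)\}&\text{if $g$ has color $\sigma$,}\\ \delta(g)&\text{otherwise.}\end{cases}
\]
Since $\theta(g)\le\rho(g)$, we have $w^\sigma(g)\le\rho(g)$.

For (a), the interval $I$ contains at most one gap of $N(\delta(I))$. Choose $\sigma$ to differ from the color of this gap, if there is such a gap and it has a color. Its weight is then its length, which is at most $\delta(I)$. Every other gap $g\subseteq I$ has $w^\sigma(g)\le\rho(g)\le\delta(I)$.

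For (b), consider the list at the moment when exactly $N(R)$ has been processed. All gaps colored by then have $\theta>R$, so no gap of $I$ has color $\sigma$ at that moment. Hence $I$ contains at most three gaps of $N(R)$. Each of them has length at most its weight, which is at most $R$.

The other gaps of $I$ form at most four runs. Every gap in a run has span at most $R$ with a \emph{witness} in $N(R)$, which lies to the left or to the right of the run. Cut the run after the last gap that has a left witness. By monotonicity both parts have length at most $R$. This gives at most $3+8$ intervals.

Gaps of weight more than $R/2$ belong to $N(R/2)$. An interval of length at most $R$ contains at most three of them, because four would give two interior-disjoint subintervals longer than $R/2$, contradicting Lemma~\ref{basic}(a).

For the running time, consider the unchosen gaps between two consecutive chosen ones. Their span with the left one increases and their span with the right one decreases, so the best of them is found by binary search. We keep these candidates in a heap.
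\end{proof}

\subsection{Covering an interval by groups}

\begin{lemma}\label{groups}
Let $\kappa$ be finite and $0<\eta\le1$. Suppose $I$ is a union of at most $11$ intervals of length at most $R$, where $R>0$. The values in $I$ can be partitioned into $O(\eta^{-2}\log(\kappa/\eta))$ groups of consecutive values such that, for $x,x'$ in one group and every $y\in M_i$,
\[
F_i(x',y)\le(1+\eta)F_i(x,y)+\eta R/d.
\]
\end{lemma}
\begin{proof}
First let $F_i(x,y)=D_i(x,y)$. Put $t=\eta R/(2d)$, $\beta=\eta/3$ and $\gamma=\beta/(6\kappa^2)$. In each of the $11$ intervals, greedily form maximal blocks of consecutive values of length at most $t$. A block together with the first value of the next block has length more than $t$. By Lemma~\ref{basic}(a) there are $O(R/t)=O(1/\eta)$ blocks.

Consider a block with extreme values $a<b$, and write its values as $x=(1-\lambda)a+\lambda b$. Classify them by the pair
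\[
\bigl(\lfloor\log_{1+\beta}\max\{\lambda,\gamma\}\rfloor,\ \lfloor\log_{1+\beta}\max\{1-\lambda,\gamma\}\rfloor\bigr).
\]
Both entries are monotone in $x$, so this gives $O(\beta^{-1}\log(1/\gamma))$ groups of consecutive values. For $x,x'$ in one group, $\lambda'\le(1+\beta)(\lambda+\gamma)$ and $1-\lambda'\le(1+\beta)(1-\lambda+\gamma)$.

Let $f=D_i(\cdot,y)$, with chord $\bar f(x)=(1-\lambda)f(a)+\lambda f(b)$. By Lemma~\ref{basic}(c),
\[
f(a)\le\kappa\,\delta(a,y)\le3\kappa^2(\delta(a,x)+\delta(x,y))\le3\kappa^2(t+f(x)),
\]
and the same bound holds for $f(b)$. By Lemma~\ref{basic}(b),
\[
f(x')\le\bar f(x')\le(1+\beta)\bigl(\bar f(x)+\gamma f(a)+\gamma f(b)\bigr)\le(1+\beta)^2(f(x)+t)\le(1+\eta)f(x)+\eta R/d.
\]

For the left-sided problem, use the same argument in the dual coordinate $\phi_i'(x)$. For the symmetrized problem, take the common refinement of the two partitions and average the two inequalities. The numbers of group boundaries simply add.
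\end{proof}

\section{Computing a rough approximation}\label{rough}

This section and the next make no assumption on $\kappa$. Sort $P$ along each axis, breaking ties arbitrarily, and give the points ranks $0,\dots,n-1$. A \emph{rank box} is a product of $d$ intervals of ranks. A \emph{test} returns a point of $P$ in a given rank box, or reports that there is none.

\begin{lemma}\label{box}
Given $q$, with $O(\log n)$ tests and $O(\log n)$ further time we can find a rank box $H$ that contains $p^*$ and in which every point $p\in P$ has $F(p,q)\le d^2r^*$.
\end{lemma}
\begin{proof}
Let $r=\min_{p\in P}\max_iF_i(p_i,q_i)$, so that $r\le r^*\le dr$. The set $H=\{p:F_i(p_i,q_i)\le dr\text{ for all }i\}$ has both properties. By monotonicity it is a rank box, and binary search finds it once $r$ is known.

To find $r$, split the sorted order on axis $i$ at $q_i$ into two lists, each read away from $q_i$. Give the entry of $p$ the key $F_i(p_i,q_i)$. Break ties by list and then by position, so that all keys in the $2d$ lists are distinct and increase along each list. A prefix of each list determines a rank box. Let $p^\circ$ be the point whose largest key is smallest, and let $z$ be that key. Its numerical value is $r$.

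For each list $j$ we keep integers $l_j\le u_j$, initially $0$ and the size of the list. Until some test returns $p^\circ$, we maintain that keys at positions $\le l_j$ are smaller than $z$ and keys at positions $>u_j$ are larger than $z$. Call list $j$ \emph{active} if $l_j<u_j$. While some list is active, put $a_j=\lceil(l_j+u_j)/2\rceil$ and test the box given by the prefixes of sizes $a_j$. The \emph{pivot} of an active list is its key at position $a_j$.

If the test returns a point, set $u_j=a_j-1$ in the active list with the largest pivot. To justify this, suppose the point is not $p^\circ$. It then has a key larger than $z$, at a position in $(l_{j'},a_{j'}]$ of some list $j'$. That list is active and its pivot is larger than $z$.

If the box is empty, set $l_j=a_j$ in the active list with the smallest pivot. In this case $p^\circ$ has a key at a position in $(a_{j'},u_{j'}]$ of some list $j'$. That list is active and its pivot is smaller than $z$.

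Each test halves some $u_j-l_j$, so there are $O(\log n)$ tests. The invariant cannot hold when no list is active, because $z$ is itself a key. So some test returns $p^\circ$, and we obtain $r$ from the best point returned.
\end{proof}

\section{Computing a $1+\eps$ approximation}\label{fine}

\subsection{Preprocessing}

We lay out a range tree as a family of arrays. A \emph{shape} is a vector $\ell\in\{0,\dots,\lceil\log n\rceil\}^{d-1}$, so there are $L=O(\log^{d-1}n)$ shapes. The array $A_\ell$ lists $P$ in lexicographic order of
\[
\bigl(\lfloor\mathrm{rank}_1(p)/2^{\ell_1}\rfloor,\dots,\lfloor\mathrm{rank}_{d-1}(p)/2^{\ell_{d-1}}\rfloor,\ \mathrm{rank}_d(p)\bigr).
\]
Split the first $d-1$ sides of a rank box into $O(\log n)$ dyadic intervals each. The points in the box then form $O(L)$ subarrays, each located by two binary searches. If reading an array entry takes time $T_A$, we can find these subarrays, and hence perform a test, in time $O(T_AL\log n)$.

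Storing the arrays takes space $O(nL)$ and gives $T_A=O(1)$. The next lemma avoids storing them. It is a standard use of function inversion, following~\cite{Hel,FN,ACDI}, and we prove it in Appendix~\ref{app} to make the logarithmic factors explicit.

\begin{lemma}\label{implicit}
Suppose a total order on $n$ items can be evaluated in constant time per comparison, and let $L\ge1$ be an integer. In expected time $O(n\log^2n)$ we can build a structure of size $O(n/L+L^2\log^2n)$ that returns the $j$-th item of the order in worst-case time $O(L^3\log^4n)$.
\end{lemma}

Applied to all $L$ orders, the lemma gives total space $O(n)$ and $T_A=\log^{O(d)}n$.

Given $m\le L\eps^{-k/2}$, let $b$ be the least power of two with $b\ge L\eps^{-k/2}/m$. In every array, for every aligned dyadic block of at least $b$ entries, we build the structure of Lemma~\ref{extreme} with $\eta=\eps/(2d^2)$. There are at most $2nL/b$ such blocks, so they use space $O(nm)$. Each point lies in $O(L\log n)$ of them. The total construction time is therefore $O(nm\eps^{-\alpha}+n\log^{O(d)}(2n/\eps))$.

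\subsection{Query handling}

Compute the box $H$ of Lemma~\ref{box} and its $O(L)$ subarrays. Each subarray consists of $O(\log n)$ of the stored blocks and at most $2b$ other entries. Query the blocks, read the other entries, and return the best point seen.

If $p^*$ is not read directly, then it lies in a queried block. That block is contained in $H$, so it returns a point with $F(p,q)\le r^*+\eta d^2r^*\le(1+\eps)r^*$. The query time is
\[
O\bigl(T_AL\log^2n+T_ALb+L\log n\log^2(2/\eps)\bigr).
\]

\begin{theorem}\label{polylog}
For every decomposable Bregman divergence, $(1+\eps)$-ANN queries can be answered
\begin{enumerate}
\item[(a)] in space $O(nm)$ and time $O(m^{-1}\eps^{-k/2}\log^{O(d)}(2n/\eps))$, for any $1\le m\le\eps^{-k/2}$;
\item[(b)] in space $O(n\log^{d-1}n)$ and time $O(\log^{d+1}n+\eps^{-k/2}\log^{d-1}n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), use Lemma~\ref{implicit}. For (b), store the arrays and take $m=L$. The last term of the query time is absorbed because $\log n\log^2(2/\eps)\le\log^2n+\log^4(2/\eps)$.
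\end{proof}

\section{Logarithmic bounds}\label{log}

\subsection{Using more space}

\begin{theorem}\label{logtime}
For every decomposable Bregman divergence and fixed $\alpha>0$, $(1+\eps)$-ANN queries can be answered in space $O(n^{1+\alpha}\eps^{-k/2})$ and time $O(\log n+\log^2(2/\eps))$.
\end{theorem}
\begin{proof}
Build a tree of fan-out $\lceil n^{\alpha/(2d)}\rceil$ and constant height on the ranks. Call a union of consecutive siblings a \emph{canonical interval}, and a product of $d$ of these a \emph{canonical box}. Every rank box splits in constant time into $O(1)$ canonical boxes, and every point lies in $O(n^\alpha)$ canonical boxes. Store the nonempty ones in a perfect hash table, each with one of its points and with the structure of Lemma~\ref{extreme} for $\eta=\eps/(2d^2)$. A test now takes constant time. Compute $H$ by Lemma~\ref{box} and query its canonical boxes. Correctness follows as in Section~\ref{fine}.
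\end{proof}

\subsection{Preprocessing for finite asymmetry}

We now prove Theorem~\ref{main}. If $\kappa=\infty$, it is Theorem~\ref{polylog}(a). Otherwise put $\eta=\eps/10$, and let
\[
K=\Theta\bigl((\eta^{-2}\log(\kappa/\eta))^d\bigr)\ge\log\kappa
\]
be an upper bound on the $d$-th power of the number of groups in Lemma~\ref{groups}. Then $\log K=O(\log(2/\eps)+\log\log\kappa)$. If $K\ge n$, then $\log(2n/\eps)=O(h)$, and Theorem~\ref{polylog}(a) again suffices. So assume $K<n$. In this case $h=\log(2/\eps)+\log\log\kappa$ and $\log K=O(h)$.

\paragraph{The trees.}
We build one binary tree for each $\sigma\in\{0,1\}^d$, using the weights $w^{\sigma_i}$ on axis $i$. A node $v$ holds a set $P_v$, and the root holds $P$. If $|P_v|=1$, then $v$ is a leaf, and its \emph{scale} is $R_v=0$. Otherwise, consider the gaps on all axes that are contained in the corresponding side of the bounding box of $P_v$. Split $P_v$ at the midpoint of a heaviest such gap, and let $R_v$ be its weight. Both children are nonempty, so the tree has $2n-1$ nodes.

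Scales do not increase going down the tree. Every side of the bounding box of $P_v$ satisfies the hypothesis of Lemma~\ref{weights}(b) with $R=R_v$. A gap is used at most once along a path, so
\begin{equation}\label{packing}
\text{a downward path from $v$ has at most $33d$ nodes of scale more than $R_v/2$.}
\end{equation}

The splits above a node define a box, and we can check in constant time whether a point lies in it. A centroid decomposition therefore finds the leaf whose box contains a given point in time $O(\log n)$, as in~\cite{AMNSW}. We also store a linear-size structure that returns the ancestor of a node at a given depth in constant time~\cite{BF}.

\paragraph{The subproblems.}
Say that $X\subseteq P_v$ \emph{represents} $v$ if, for all $q\in M$,
\[
\min_{p\in X}F(p,q)\le(1+\eta)\min_{p\in P_v}F(p,q)+\eta R_v.
\]
For an internal node $v$, apply Lemma~\ref{groups} to each side of the bounding box. Keep one point of $P_v$ from each product of groups that contains one. Summing the inequality of the lemma over the axes shows that the resulting set $C_v$ represents $v$, and $|C_v|\le K$. Storing every $C_v$ would cost too much, so we share subproblems between nodes.

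\begin{lemma}\label{share}
There is a family of subsets of $P$, each of size at most $4K$ and of total size at most $2n$, such that every node $v$ has a pointer to a member that contains a set representing $v$.
\end{lemma}
\begin{proof}
Define sets $X_v,Y_v$ from the bottom up. At a leaf, $X_v=P_v$. At a node with children $v',v''$, let $X_v=Y_{v'}\cup Y_{v''}$. If $|X_v|>2K$, \emph{mark} $v$ and put $Y_v=C_v$. Otherwise put $Y_v=X_v$. Mark the root as well. The family consists of the sets $X_v$ of marked nodes.

Always $|Y_v|\le2K$, so $|X_v|\le4K$. Both $X_v$ and $Y_v$ represent $v$, by induction and because the scales of the children are at most $R_v$. Errors do not accumulate, since $C_v$ is computed from $P_v$ itself. If $\hat v$ is the lowest marked node at or above $v$, then $X_v\subseteq X_{\hat v}$, and we let $v$ point to $X_{\hat v}$.

The differences $|X_v|-|Y_v|$ over all non-root nodes sum to $n-|X_{\rm root}|$. They vanish at unmarked nodes and are at least $|X_v|/2$ at marked ones. So the total size is at most $2n$.
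\end{proof}

On each member of the family we build the structure of Theorem~\ref{polylog}(a), with error $\eta$ and parameter $m$. The total space is $O(nm)$. To \emph{probe} a node $v$ is to query the member it points to. This takes time $O(m^{-1}\eps^{-k/2}h^{O(d)})$ and returns a point $p_v\in P$ with
\begin{equation}\label{probe}
F(p_v,q)\le(1+\eta)^2\min_{p\in P_v}F(p,q)+\eta(1+\eta)R_v.
\end{equation}

The construction time is as stated in Theorem~\ref{main}. Each tree is built in time $O(n\log^2n)$ by keeping $P_v$ in balanced search trees on the $d$ axes, finding the heaviest gap by range-maximum queries, and moving the smaller side at each split. The set $C_v$ is needed at only $O(n/K)$ nodes. The points of $P$ in the bounding box of $P_v$ are exactly those of $P_v$, so $C_v$ is found with $O(K)$ binary searches and $O(K)$ tests in a temporary range tree.

\subsection{Query handling for finite asymmetry}

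Round each coordinate $q_i$ to the nearest value on its left or on its right, leaving it unchanged if it is a value. This gives at most $2^d$ points $\tilde q$. Put $\Lambda=d(6\kappa)^6$. For every $\tilde q$ and every tree, do the following.
\begin{enumerate}
\item Locate the leaf whose box contains $\tilde q$. Let $p_0$ be its point, and let $\hat r=F(p_0,q)$.
\item For $t\ge0$, let $v(t)$ be the highest node of scale at most $t$ on the path from the root to this leaf. Find the subpath from $v(\hat r)$ down to $v(\hat r/\Lambda)$.
\item While the subpath is nonempty, probe its middle node $v$. If $F(p_v,q)<R_v$, keep the part strictly below $v$. Otherwise keep the part strictly above $v$.
\end{enumerate}
Finally, return the best point seen.

Steps 1 and 2 take time $O(\log n)$, the second by binary search on depth. All nodes of the subpath except the last have scale in $(\hat r/\Lambda,\hat r]$. By~\eqref{packing} there are $O(\log\kappa)$ of them, so Step 3 makes $O(\log\log\kappa)=O(h)$ probes. This gives the query time of Theorem~\ref{main}. It remains to prove correctness.

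\begin{lemma}\label{choice}
For some choice of $\tilde q$ and of the tree, $p^*\in P_{v(r^*)}$ and $\hat r\le\Lambda r^*$.
\end{lemma}
\begin{proof}
Round each $q_i$ towards $p_i^*$, and let $I_i$ be the interval between $\tilde q_i$ and $p_i^*$. Then $\delta_i(I_i)\le\delta_i(q_i,p_i^*)\le r^*$. By Lemma~\ref{weights}(a) we can choose $\sigma_i$ so that all gaps in $I_i$ have weight at most $r^*$. Use the tree of this $\sigma$.

If $p_0=p^*$, both claims are clear. Otherwise let $u$ be the lowest common ancestor of the leaves of $p_0$ and $p^*$. The split at $u$ separates $\tilde q$ from $p^*$, so its gap lies in some $I_i$. Hence $R_u\le r^*$, and $v(r^*)$ is at or above $u$. This proves the first claim.

Each side of the bounding box of $P_u$ is a union of at most $11\le2^4$ intervals of length at most $r^*$. Merging them in four rounds with Lemma~\ref{basic}(c) gives $\delta_i(p_{0,i},p_i^*)\le(6\kappa)^4r^*$. One more application gives
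\[
F_i(p_{0,i},q_i)\le\kappa\,\delta_i(p_{0,i},q_i)\le3\kappa^2\bigl((6\kappa)^4r^*+r^*\bigr)\le(6\kappa)^6r^*.
\]
Summing over $i$ proves the second claim.
\end{proof}

\begin{lemma}
For this choice, Step 3 finds a $(1+\eps)$-ANN.
\end{lemma}
\begin{proof}
Since $\hat r/\Lambda\le r^*\le\hat r$, the initial subpath contains $v(r^*)$. Consider the probe $v$ at which $v(r^*)$ is discarded. If $F(p_v,q)<R_v$, then $r^*<R_v$. In that case $v(r^*)$ would be strictly below $v$ and would be kept. So $F(p_v,q)\ge R_v$, and $v$ is at or above $v(r^*)$. Hence $p^*\in P_v$, and~\eqref{probe} gives
\[
F(p_v,q)\le(1+\eta)^2r^*+\eta(1+\eta)F(p_v,q).
\]
As $\eta=\eps/10\le1/10$, this yields $F(p_v,q)\le(1+4\eta)r^*\le(1+\eps)r^*$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{The General Case: Two Obstructions}

\subsection{Asymmetry encodes dominance}

In the \emph{dominance emptiness} problem we store a set $Z\subseteq\{1,\dots,N\}^d$. A query $y$ asks whether some $z\in Z$ has $z_i\le y_i$ for all $i$. Any set of $n$ real points reduces to the case $N=n$ by passing to ranks. For large $d$, the published structures of size $n\log^{O(1)}n$ have query time $(\log n/\log\log n)^{d-O(1)}$; see~\cite{CLP}.

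\begin{theorem}\label{dominance}
Let $c\ge1$ and $B=2cd+2$. Let $\phi(x)=\sum_i\psi(x_i)$, and suppose that $D_\psi(b,a)\ge B^ND_\psi(a,b)$ for some $a\ne b$. Then a dominance emptiness query on $Z\subseteq\{1,\dots,N\}^d$ reduces, using a table of $N$ numbers, to one $c$-ANN query on $|Z|$ points under $D_\phi$, on either side.
\end{theorem}
\begin{proof}
By duality it suffices to treat the right-sided problem. Normalize $\psi$ by Lemma~\ref{normal} with $t=B^N$. Map $z$ to the point $p$ with $p_i=B^{z_i-N}$. Map $y$ to the point $q$ with $\psi'(q_i)=1-B^{-y_i}$. These $N$ possible coordinates exist because $\psi'$ is continuous, and we tabulate them. Then
\[
\bigl|D_\psi(p_i,q_i)-B^{z_i-y_i-N}\bigr|\le B^{-N}.
\]
If $z\le y$ coordinatewise, then $D_\phi(p,q)\le2dB^{-N}$. Otherwise $D_\phi(p,q)\ge(B-1)B^{-N}>2cdB^{-N}$. So if any $z\le y$ exists, every $c$-ANN is such a point.
\end{proof}

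The Kullback--Leibler and Itakura--Saito divergences have infinite asymmetry, so for them the theorem applies with every $N$. For a bounded example, take Itakura--Saito on $[1,U]^d$ with $U=100B^{2n}$. Here $D_\psi(U,1)/D_\psi(1,U)\ge(U-1-\ln U)/\ln U\ge\sqrt U\ge B^n$, while the asymmetry is at most $\kappa=U^2$ by Corollary~\ref{compare}. Thus $\log\log\kappa=O(\log n)$. A structure with linear space and query time $O(\log n+\log\log\kappa)$, for constant $\eps$, would already solve dominance emptiness in linear space and time $O(\log n)$.

\subsection{Non-decomposable divergences}

The \emph{log-det divergence} is the Bregman divergence of $-\ln\det X$ on positive definite $\nu\times\nu$ matrices:
\[
D(X,Y)=\operatorname{tr}(XY^{-1})-\ln\det(XY^{-1})-\nu.
\]
\emph{Hopcroft's problem} asks whether two given sets of $n$ vectors in $\mathbb Z^\nu$ contain an orthogonal pair, one vector from each set. For $\nu=3$ this is point--line incidence detection. It can be solved in time $O(n^{4/3})$~\cite{CZ}, and we know of no near-linear algorithm.

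\begin{theorem}\label{hopcroft}
For every $c\ge1$, Hopcroft's problem for vectors in $\mathbb Z^\nu$ of norm at most $U$ reduces to $n$ $c$-ANN queries on $n$ points under the log-det divergence, on either side. The matrices are rational, with $O(\log(2c\nu U))$ bits per entry.
\end{theorem}
\begin{proof}
Let $W=4U^2+2\nu+2$ and $T=((\lceil c\rceil+2)W)^2$, with $U$ an integer. Map vectors $u$ of the first set and $v$ of the second to
\[
X_u=uu^\top+I/T,\qquad Y_v=(I+Tvv^\top)^{-1}=I-\frac{Tvv^\top}{1+T\|v\|^2}.
\]
Then $D(X_u,Y_v)=T\langle u,v\rangle^2+E$, where
\[
E=\|u\|^2+\|v\|^2+\nu/T-\nu+\nu\ln T-\ln(1+T\|u\|^2)-\ln(1+T\|v\|^2).
\]
Using $\ln(1+TU^2)\le\ln T+U^2$ and $\ln T\le\sqrt T$, we get $|E|\le W\sqrt T$. An orthogonal pair thus has divergence at most $W\sqrt T$. Every other pair has divergence at least $T-W\sqrt T>cW\sqrt T$. Store one family of matrices, query with the other, and check each answer for orthogonality.
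\end{proof}

So Theorem~\ref{polylog} for the log-det divergence in dimension $6$ would solve point--line incidence detection in near-linear time. Saha, Xu and Ye~\cite{SXY} proved the following under the Orthogonal Vectors Hypothesis (OVH). Hopcroft's problem with $O(\log n)$-bit entries requires time $n^{2-o(1)}$ in every dimension $\nu(n)=\omega(1)$ that is computable in time $n^{o(1)}$.

\begin{corollary}
Assume OVH, and fix $c,C\ge1$, $\gamma\in(0,1)$ and a computable function $f$. No word-RAM algorithm solves $c$-ANN under the log-det divergence, for $n$ matrices of arbitrary order $\nu$ with $b$-bit entries, with preprocessing time $f(\nu)(nb)^C$ and query time $f(\nu)\,n^{1-\gamma}b^C$.
\end{corollary}
\begin{proof}
Choose an efficiently computable $\nu(n)=\omega(1)$ that grows so slowly that $\nu$ and $f(\nu)$ are $O(\log n)$. Apply Theorem~\ref{hopcroft}, split the stored matrices into groups of size $n^{1/(2C)}$, and send every query to every group. The total time is $(n^{3/2}+n^{2-\gamma/(2C)})\log^{O(1)}n$, contradicting~\cite{SXY}.
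\end{proof}

\section{Further work}

Theorem~\ref{dominance} is a reduction and not an unconditional lower bound. It remains open whether linear space and $O(\log n)$ query time are possible for all decomposable divergences, and we have not tried to optimize the exponent of $h$. It would also be interesting to know whether the symmetrized problem admits the factor $\eps^{-d/2}$, and to find the least dimension in which non-decomposable divergences become hard.

\appendix
\section{Proof of Lemma \ref{implicit}}\label{app}

We use Oechslin's variant~\cite{Oec} of Hellman's tables. Name the items $0,\dots,n-1$ and put $T=L\lceil\log n\rceil$. If $n<4TL$, store the sorted array. Otherwise cut the order into buckets of $L$ consecutive items, the last possibly smaller, and store the first item of each. The bucket number $f(x)$ of an item $x$ can then be found in time $O(\log n)$. It suffices to list the items of a given bucket, since we can then sort them.

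Take a prime $\pi\in[n,2n]$ and put $f(x)=x$ for $n\le x<\pi$. Every fiber of $f:\mathbb Z_\pi\to\mathbb Z_\pi$ has size at most $L$.

\paragraph{One table.}
Choose independent, uniformly random maps $g_1,\dots,g_T$ of the form $y\mapsto ay+b$ on $\mathbb Z_\pi$. Each sends two distinct arguments to a uniformly random pair. Put $s=\lfloor\pi/(4TL)\rfloor\ge1$. For $0\le j<s$, \emph{chain $j$} is the sequence
\[
y_0=j,\qquad x_t=g_t(y_{t-1}),\qquad y_t=f(x_t)\qquad(1\le t\le T).
\]
A chain is \emph{isolated} if no other chain has the same $y_T$. The table stores the maps and the pairs $(y_T,j)$ of the isolated chains, in sorted order. It \emph{covers} the items $x_t$ on these chains.

To list the covered items of bucket $y$, try every $t$. Starting from $y_t=y$, compute $y_T$ and look it up. If it belongs to chain $j$, run that chain up to $x_t$, and keep $x_t$ if $f(x_t)=y$. This takes time $O(T^2\log n)$.

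\paragraph{Coverage.}
Fix an item $x$. Let $E_{j,t}$ be the event that $x_t=x$ on chain $j$. It has probability $1/\pi$, even given $g_1,\dots,g_{t-1}$. For $j'\ne j$ and any $t'$, the probability that $E_{j,t}$ holds and that chains $j,j'$ first have equal $y$-values at step $t'$ is at most $L/\pi^2$. For $t'\ne t$, this follows by conditioning on the maps before the later of the two steps. For $t'=t$, the map $g_t$ must send one argument to $x$ and a different one into the fiber of $x$.

Let $G_{j,t}$ be the event that $E_{j,t}$ holds and chain $j$ is isolated. By the union bound,
\[
\Pr[G_{j,t}]\ge\frac1\pi-\frac{sTL}{\pi^2}\ge\frac3{4\pi}.
\]
Two of these events with the same $t$ are disjoint. Two with different $t$ occur together with probability at most $1/\pi^2$. Put $\lambda=sT/\pi\in[\frac1{8L},\frac1{4L}]$. By inclusion--exclusion, $x$ is covered with probability at least $3\lambda/4-\lambda^2/2\ge1/(16L)$.

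\paragraph{All tables.}
Take $\lceil32L\ln n\rceil$ independent tables. Each item is missed with probability at most $n^{-2}$, so all items are covered with probability at least $1/2$. We check this and repeat if necessary. An attempt evaluates $f$ at $O(sTL\log n)=O(n\log n)$ arguments. The space is $O((s+T)L\log n+n/L)=O(n/L+L^2\log^2n)$, and a bucket is listed in time $O(LT^2\log^2n)=O(L^3\log^4n)$. \qed

\end{document}
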